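\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\BB}{{\cal B}}
\newcommand{\LR}{{\cal L}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lb}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newenvironment{proof}{\medskip\noindent{\it Proof:\/} }{\qed}
\newenvironment{remark}{\medskip\noindent\underline{\it Remark:\/} }{\medbreak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Elementary proofs of the PDE's for the Gaussian ensemble with
external source and the Pearcey distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
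\maketitle
\tableofcontents
\bigbreak

When a Gaussian Hermitian matrix is shifted by a fixed matrix with two
eigenvalues, its limiting spectrum may split into two intervals. Br\'ezin
and Hikami \cite{BH} found that the Pearcey kernel describes the eigenvalues
at the point where the splitting occurs. Adler and van Moerbeke \cite{AvM}
showed that the gap probabilities satisfy non-linear PDE's, both for finite
matrices and in the Pearcey limit. This paper derives their two equations
from affine changes of variables and the rules
\begin{equation}\label{rules}
 \pl\log\det m=\Tr(m^{-1}\pl m),\qquad \pl(m^{-1})=-m^{-1}(\pl m)m^{-1}.
\end{equation}

Let $E=\bigcup_1^r[b_{2i-1},b_{2i}]$ with $b_1<\dots<b_{2r}$. Throughout,
\[
 \BB_k=\sum_1^{2r}b_i^{k+1}\frac{\pl}{\pl b_i},\qquad
 f'=\BB_{-1}f,\qquad \{f,g\}_D=g\,Df-f\,Dg ,
\]
and a bracket without subscript refers to $D=\BB_{-1}$. Note that
$[\BB_{-1},\BB_0]=\BB_{-1}$.

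The {\bf first equation} concerns $n\times n$ Hermitian matrices,
$n=k_1+k_2$. The source $A$ is diagonal, with $k_1$ entries $a$ and $k_2$
entries $-a$, and
\[
 \BP_n(a;E)=\frac1{Z_n}\int_{{\rm spec}\,M\subset E}
 e^{-\Tr(\frac12M^2-AM)}dM,\qquad L=\log\BP_n(a;E),
\]
where $Z_n$ is the integral over all Hermitian matrices. For $a\neq0$, set
\begin{equation}\label{FGH}
\begin{aligned}
 F^+&=2\BB_{-1}(\pl_a-\BB_{-1})L-4k_1,\\
 H_1^+&=\pl_a(\BB_0-a\pl_a-a\BB_{-1})L+(\BB_0\BB_{-1}+4\pl_a)L
        +4k_1\Bigl(a+\frac{k_2}a\Bigr),\\
 H_2^+&=\pl_a(\BB_0-a\pl_a-a\BB_{-1})L-(\BB_0-2a\BB_{-1}-2)\BB_{-1}L,\\
 2G^+&=\{H_1^+,F^+\}_{\BB_{-1}}-\{H_2^+,F^+\}_{\pl_a}.
\end{aligned}
\end{equation}
Define $F^-$ and $G^-$ by the same formulae, with the same $L$, but with
$a,\pl_a,k_1,k_2$ replaced by $-a,-\pl_a,k_2,k_1$.

\begin{theorem}[Adler--van Moerbeke]\label{T1}
For all $k_1,k_2$, all $E$ and $a\neq0$,
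\begin{equation}\label{PDE1}
\begin{aligned}
 &\bigl(F^+\BB_{-1}G^-+F^-\BB_{-1}G^+\bigr)
  \bigl(F^+\BB_{-1}F^--F^-\BB_{-1}F^+\bigr)\\
 &\qquad-\bigl(F^+G^-+F^-G^+\bigr)
  \bigl(F^+\BB_{-1}^2F^--F^-\BB_{-1}^2F^+\bigr)=0 .
\end{aligned}
\end{equation}
\end{theorem}

The proof in \cite{AvM} introduces three infinite families of times. It
then combines the bilinear identity of the three-component KP hierarchy
(see \cite{AvMV}) with Virasoro constraints. The later versions in
\cite{ADvM,ADvMV} take the same route in other or more general settings.

Here the moment matrix depends on four parameters only (section 1). The key
point is formula (\ref{key}), which writes a mixed second derivative of its
log-determinant as a sum of Schur complements. In the cases needed, at most
two terms of the sum are non-zero, and Cramer's rule evaluates them
(section 2). This gives the three identities that \cite{AvM} extracts from
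the KP hierarchy. Checking bilinear equations by means of bordered
determinants is in the spirit of Hirota's direct method \cite{Hirota}. The
two eliminations that finish the proof (section 3) are those of \cite{AvM}.

\bigbreak

The {\bf second equation} concerns the Pearcey kernel
\begin{equation}\label{kernel}
 K_t(x,y)=\frac{p(x)q''(y)-p'(x)q'(y)+p''(x)q(y)-tp(x)q(y)}{x-y},
\end{equation}
where primes on $p$ and $q$ are ordinary derivatives, and
\[
 p(x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
 e^{-\frac{u^4}4+\frac{tu^2}2-ux}du,\qquad
 q(y)=\frac1{2\pi i}\int_Xe^{\frac{v^4}4-\frac{tv^2}2+vy}dv .
\]
The contour $X$ comes in to $0$ from $\pm\infty e^{-i\pi/4}$ and goes out to
$\pm\infty e^{i\pi/4}$.\footnote{This orientation gives the second formula
for $q$ in \cite{AvM}. The opposite one changes the sign of $K_t$, which is
absorbed by the parameter $\lb$ of Theorem \ref{T2}.}

\begin{theorem}\label{T2}
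Let $E$ be compact and $\lb\in\BR$. Wherever the determinant is non-zero,
$Q(t;E)=\log|\det(I-\lb K_t\chi_E)|$ satisfies
\begin{equation}\label{PDE2}
 8\pl_t^3Q+(\BB_0-2t\pl_t-2)Q''+4\{\pl_tQ',Q''\}=0 .
\end{equation}
Consequently $\tilde Q(t;E)=Q(2^{5/2}t;2^{7/4}E)$ satisfies the equation of
{\rm\cite{AvM}},
\begin{equation}\label{PDE3}
 \Bigl\{\tfrac12\pl_t^3\tilde Q+(\BB_0-2)\tilde Q''
 +\tfrac1{16}\{\pl_t\tilde Q',\tilde Q''\}\,,\ \pl_t\tilde Q''\Bigr\}=0 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{AvM} the Pearcey distribution is defined by a limit. One takes
$2/z^4$ non-intersecting Brownian bridges, with transition density
$(\pi t)^{-1/2}e^{-(x-y)^2/t}$, going from $0$ to $\pm1/z^2$ in equal
numbers. One then lets $z\to0$ in the probability that they avoid $zE$ at
time $\frac12+tz^2$. By \cite{TW}, with the constants recorded in
\cite[Theorem 1.1]{AOvM}, this limit equals
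$\det(I-K_{2^{5/2}t}\,\chi_{2^{7/4}E})$. Its logarithm is thus $\tilde Q$,
with $\lb=1$. The powers of $2$ are missing from the determinant in the
arXiv version of \cite{AvM}. They are needed: the Appendix shows that $Q$
itself does not satisfy (\ref{PDE3}).
\end{remark}

In \cite{AvM}, equation (\ref{PDE3}) comes from a long asymptotic expansion
of (\ref{PDE1}). The stronger equation (\ref{PDE2}) is due to Adler, Orantin
and van Moerbeke \cite{AOvM}, who use a second scaling limit. Adler, Cafasso
and van Moerbeke \cite{ACvM} derived it from Sato's Grassmannian and Virasoro
constraints, as a combination of two KP equations. For one interval, Bertola
and Cafasso \cite{BC} obtained these two equations from a Riemann--Hilbert
problem and its Lax pair.

Sections 4 and 5 verify that combination directly, by applying (\ref{rules})
to the Fredholm determinant. No limit is taken. The link between Fredholm
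determinants and KP is in \cite{PS}, and a proof by direct differentiation is
in \cite{QR}. The recursion (\ref{rec}) is familiar from the Cauchy matrix
approach to soliton equations \cite{ZSF}.

Neither proof uses a result from the theory of integrable hierarchies. Beyond
linear algebra and calculus, we need only the classical integration formulae
recalled in Lemma \ref{L1}, and the validity of (\ref{rules}) for $m=I+K$
with $K$ trace class \cite{Simon}.

\section{A four-parameter deformation of the Gaussian ensemble}

Consider two weights $\rho_\pm(z)=e^{\alpha_\pm z+\beta_\pm z^2}$, with
$\beta_\pm<0$. For $i,j\geq0$, define the moments
\[
 \mu_{ij}=\int_Ez^{i+j}\rho_-\,dz\quad(i<k_2),\qquad
 \mu_{ij}=\int_Ez^{i-k_2+j}\rho_+\,dz\quad(i\geq k_2),
\]
and set
\[
 m=(\mu_{ij})_{0\leq i,j<n},\qquad \tau=\tau_{k_1k_2}=\det m,\qquad
 f=\log|\tau| .
\]
In sections 1--3 we write
\[
 \pl_1^\pm=\frac{\pl}{\pl\alpha_\pm},\qquad
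 \pl_2^\pm=\frac{\pl}{\pl\beta_\pm},\qquad \pl_k=\pl_k^++\pl_k^- .
\]
The original problem lives on the locus
$\LR=\{\alpha_\pm=\pm a,\ \beta_\pm=-\frac12\}$, along which
$\pl_a=\pl_1^+-\pl_1^-$.

\begin{lemma}\label{L1}
On $\LR$, for $a\neq0$, one has $\tau\neq0$ and
\begin{equation}\label{fL}
 f=L+\frac n2a^2+k_1k_2\log|a|+{\rm const}.
\end{equation}
\end{lemma}

\begin{proof}
This is the standard passage to moments; compare \cite{BK}. Let $\Delta$ be
the Vandermonde determinant, and let $c$ denote non-zero constants depending
only on $n$. First take $A=\diag(a_1,\dots,a_n)$ with distinct entries.
Completing the square gives $Z_n=c\,e^{\Tr A^2/2}$. In terms of eigenvalues
and eigenvectors, $dM=c\,\Delta(z)^2dz\,dU$, and the
Harish-Chandra--Itzykson--Zuber formula \cite{IZ} reads
\[
 \int_{U(n)}e^{\Tr AU\diag(z)U^{-1}}dU
 =c\,\frac{\det(e^{a_iz_j})}{\Delta(a)\Delta(z)} .
\]
With Andr\'eief's identity
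$\int_{E^n}\det(\phi_i(z_j))\det(\psi_i(z_j))dz=n!\det(\int_E\phi_i\psi_j)$,
the probability becomes
\[
 c\,\frac{e^{-\Tr A^2/2}}{\Delta(a)}
 \det\Bigl(\int_Ez^{j-1}e^{-\frac{z^2}2+a_iz}dz\Bigr)_{1\leq i,j\leq n}.
\]
Let the first $k_2$ of the $a_i$ tend to $-a$ and the others to $a$. Within
each group, the factors of $\Delta(a)$ turn the rows into divided
differences, which tend to constant multiples of the rows of $m$. The product
of the remaining factors tends to $(2a)^{k_1k_2}$. So $\BP_n$ is a constant
multiple of $a^{-k_1k_2}e^{-na^2/2}\tau$. Finally, $\BP_n>0$.
\end{proof}

\begin{lemma}\label{L2}
Wherever $\tau\neq0$, with $d=k_1^2+k_1k_2+k_2^2$,
\begin{align}
 f'&=k_1\alpha_++k_2\alpha_-+2\beta_+\pl_1^+f+2\beta_-\pl_1^-f,\label{transl}\\
 \BB_0f&=d+\sum_\pm\bigl(\alpha_\pm\pl_1^\pm+2\beta_\pm\pl_2^\pm\bigr)f .
 \label{dil}
\end{align}
\end{lemma}

\begin{proof}
Replace $E$ by $\kappa E+c$, with $\kappa>0$, and substitute
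$z\mapsto\kappa z+c$ in the moments. Row operations within each block and
column operations reduce $(\kappa z+c)^i$ to $\kappa^iz^i$. The determinant is
therefore $\kappa^d$ times the determinant for $E$ and the weights
\[
 \rho_\pm(\kappa z+c)=e^{\alpha_\pm c+\beta_\pm c^2}\,
 e^{\kappa(\alpha_\pm+2\beta_\pm c)z+\kappa^2\beta_\pm z^2},
\]
since $d=n+\binom n2+\binom{k_1}2+\binom{k_2}2$. Differentiate in $c$ and in
$\kappa$ at $c=0$, $\kappa=1$.
\end{proof}

\section{Second derivatives and Schur complements}

Let $k_1,k_2\geq1$ and $\tau^\pm=\tau_{k_1\pm1,k_2}$. Thus
$\tau^-,\tau,\tau^+$ are three consecutive leading principal minors of the
infinite matrix $(\mu_{ij})$. By Lemma \ref{L1}, they are non-zero near any
point of $\LR$ with $a\neq0$, and we work there.

\begin{proposition}\label{P1}
With $R=\tau^+\tau^-/\tau^2$ and $h=\log|\tau^+/\tau^-|$,
\[
 \pl_1\pl_1^+f=R,\qquad \pl_2\pl_1^+f=R\,\pl_1h,\qquad
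 \pl_1\pl_2^+f=R\,\pl_1^+h .
\]
\end{proposition}

\begin{proof}
The operator $\pl_k$ shifts columns: $\pl_k\mu_{ij}=\mu_{i,j+k}$. The
operator $\pl_\ell^+$ shifts the rows of the second block:
$\pl_\ell^+\mu_{ij}=\mu_{i+\ell,j}$ for $i\geq k_2$, and $0$ otherwise. Put
$N=m^{-1}$ and
\[
 S_{rs}=\mu_{rs}-\sum_{0\leq i,j<n}\mu_{rj}N_{ji}\,\mu_{is}.
\]
The first rule in (\ref{rules}) gives
$\pl_\ell^+f=\sum_{i=k_2}^{n-1}\sum_{j=0}^{n-1}N_{ji}\,\mu_{i+\ell,j}$.
Applying $\pl_k$ and the second rule, we get
\begin{equation}\label{key}
 \pl_k\pl_\ell^+f=\sum_{i=k_2}^{n-1}\sum_{j=0}^{n-1}N_{ji}\,S_{i+\ell,j+k}.
\end{equation}
Now $\tau S_{rs}$ is the determinant of $m$ bordered by row $r$ and column
$s$ of $(\mu_{ij})$. It vanishes if $r<n$ or $s<n$. So (\ref{key}) reduces to
\begin{align*}
 \pl_1\pl_1^+f&=N_{n-1,n-1}S_{nn},\\
 \pl_2\pl_1^+f&=N_{n-1,n-1}S_{n,n+1}+N_{n-2,n-1}S_{nn},\\
 \pl_1\pl_2^+f&=N_{n-1,n-1}S_{n+1,n}+N_{n-1,n-2}S_{nn}.
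\end{align*}
When $\pl_1$ acts on a leading minor, only the shift of the last column
contributes, because any other shift repeats a column. The same holds for
$\pl_1^+$ and the last row. Together with Cramer's rule, this gives
\begin{align*}
 \tau S_{nn}&=\tau^+,&\tau S_{n,n+1}&=\pl_1\tau^+,&
 \tau S_{n+1,n}&=\pl_1^+\tau^+,\\
 \tau N_{n-1,n-1}&=\tau^-,&\tau N_{n-2,n-1}&=-\pl_1\tau^-,&
 \tau N_{n-1,n-2}&=-\pl_1^+\tau^- .
\end{align*}
Substitution yields the three identities. If $k_1=1$, the term with
$N_{n-1,n-2}$ is absent from (\ref{key}) and $\pl_1^+\tau^-=0$, so the
conclusion is the same.
\end{proof}

\section{The PDE for the Gaussian ensemble}

\noindent{\it Proof of Theorem \ref{T1}:\/}
If $k_1=0$, then $M+aI$ is a GUE matrix, so $L$ depends only on the $b_i+a$.
Hence $F^+=0$ and (\ref{PDE1}) is trivial. The case $k_2=0$ is symmetric.

Let $k_1,k_2\geq1$. Put $\vr=\BB_0-a\pl_a$ and define, on $\LR$,
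\[
 g=\pl_1^+f,\qquad Y=(\pl_2^+f-\pl_2^-f)' .
\]
On $\LR$, Lemma \ref{L2} says
\begin{equation}\label{onL}
 \pl_1f=a(k_1-k_2)-f',\qquad \pl_2f=d-\vr f .
\end{equation}
Since $2\pl_1^+=\pl_1+\pl_a$, equations (\ref{onL}) and (\ref{fL}) give
\begin{equation}\label{g}
 2g=\pl_aL-L'+2k_1a+\frac{k_1k_2}a,\qquad
 2(\pl_2^+f)'=Y-(\vr+1)L' .
\end{equation}
Next apply $\pl_1^+$ to (\ref{transl}), $\pl_1^+$ to (\ref{dil}), and
$\pl_2^+$ to (\ref{transl}), and then restrict to $\LR$. By Proposition
\ref{P1}, the results are, in this order,
\begin{equation}\label{three}
 R=k_1-g',\qquad R\,\pl_1h=(1-\vr)g,\qquad R\,\pl_1^+h=2g-(\pl_2^+f)' .
\end{equation}
In particular $F^+=-4R\neq0$.

The first equation in (\ref{onL}), written for $\tau^+$ and for $\tau^-$,
gives $h'=2a-\pl_1h$. Also $\pl_ah=2\pl_1^+h-\pl_1h$. Insert (\ref{three})
and (\ref{g}), and use $\vr(a)=-a$ and $\vr(1/a)=1/a$:
\begin{align*}
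 2R\,h'&=4a(k_1-g')+2(\vr-1)g\\
       &=(\vr-1-2a\BB_{-1})(\pl_aL-L'),\\
 2R\,\pl_ah+2Y&=2(\vr+3)g+2(\vr+1)L'\\
       &=(\vr+3)\pl_aL+(\vr-1)L'+4k_1\Bigl(a+\frac{k_2}a\Bigr).
\end{align*}
The right-hand sides are $H_2^+$ and $H_1^+$ respectively, because the common
first term of these expressions in (\ref{FGH}) equals
$(\vr-1)\pl_aL-(1+a\pl_a)L'$. Thus
\[
 h'=-\frac{2H_2^+}{F^+},\qquad \pl_ah=-\frac{2(H_1^+-2Y)}{F^+}.
\]
The equality $\pl_a(h')=(\pl_ah)'$ now reads
$\{H_2^+,F^+\}_{\pl_a}=\{H_1^+-2Y,F^+\}$, that is, $G^+=\{Y,F^+\}$.

Exchanging $(\rho_+,k_1)$ with $(\rho_-,k_2)$ preserves $f$ and $L$, and
changes the signs of $a$ and $Y$. So we have both
\[
 G^+=F^+Y'-Y(F^+)',\qquad G^-=-F^-Y'+Y(F^-)' .
\]
With $W=F^+(F^-)'-F^-(F^+)'$, it follows that
\[
 F^+G^-+F^-G^+=YW,\qquad F^+(G^-)'+F^-(G^+)'=YW' .
\]
The left-hand side of (\ref{PDE1}) is therefore
$YW'\cdot W-YW\cdot W'=0$.\qed

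\section{A four-parameter deformation of the Pearcey kernel}

Let $\Phi(u)=t_1u+t_2u^2+t_3u^3+t_4u^4$, with real $t_k$ and $t_4>0$. From
now on $\pl_k=\pl/\pl t_k$, and $\LR$ is the locus
$(t_1,t_2,t_3,t_4)=(0,-\frac t2,0,\frac14)$. Translate the right half of $X$
by $1$ and the left half by $-1$. This does not change $q$, and it keeps $X$
away from $i\BR$. Define
\begin{equation}\label{K}
 K(x,y)=\frac{-\lb}{(2\pi i)^2}\int_{-i\infty}^{i\infty}du\int_Xdv\,
 \frac{e^{\Phi(v)-\Phi(u)+vy-ux}}{v-u}.
\end{equation}
The integrand is $O(e^{-c(|u|^4+|v|^4)})$ for some $c>0$, locally uniformly
in all parameters. So, on $L^2(E)$, the operator $K$ is an absolutely
convergent integral of operators of rank one. It is trace class and smooth in
the $t_k$ for the trace norm. By the Fredholm series, $\det(I+K)$ is jointly
smooth in the $t_k$ and $b_i$. Where it is non-zero, we now set
\[
 f=\log|\det(I+K)|,\qquad f_k=\pl_kf,\qquad f_{k\ell}=\pl_k\pl_\ell f,\quad\dots
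\]
Introduce also
\[
 p_j(x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}u^je^{-\Phi(u)-ux}du,\qquad
 q_i(y)=\frac{-\lb}{2\pi i}\int_Xv^ie^{\Phi(v)+vy}dv .
\]
Expanding $(v^k-u^k)/(v-u)$, one finds
\begin{equation}\label{flows}
 \pl_kK(x,y)=\sum_{i+j=k-1}p_j(x)q_i(y),\qquad
 \pl_kq_i=q_{i+k},\qquad \pl_kp_j=-p_{j+k}.
\end{equation}

\begin{lemma}\label{L3}
One has $f_1=f'$ identically. On $\LR$,
\[
 f=Q,\qquad f_2=-2\pl_tQ,\qquad f_3=tQ',\qquad f_4=-(\BB_0+2t\pl_t)Q .
\]
\end{lemma}

\begin{proof}
The kernel depends on $t_1$ only through $x+t_1$ and $y+t_1$, so $f_1=f'$.

The operator $\pl_u+\pl_v$ annihilates $1/(v-u)$. Integrating by parts in
(\ref{K}) therefore gives, on $\LR$,
\begin{equation}\label{comm}
 (x-y)K(x,y)=(\pl_3-t\pl_1)K(x,y).
\end{equation}
On $\LR$ we have $p_j=(-1)^jp^{(j)}$ and $q_i=-\lb q^{(i)}$. So (\ref{comm})
and (\ref{flows}) show that $K=-\lb K_t$. Hence $f=Q$ and $f_2=-2\pl_tQ$.

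The left side of (\ref{comm}) is the kernel of the commutator $[x,K]$, where
multiplication by $x$ is bounded on $L^2(E)$. As $K$ commutes with
$(I+K)^{-1}$, we get $f_3-tf_1=\Tr\bigl((I+K)^{-1}[x,K]\bigr)=0$.

Finally, the substitution $(u,v)\mapsto(\kappa u,\kappa v)$, $\kappa>0$, and
Cauchy's theorem give
$K(x,y;t_k)=\kappa K(\kappa x,\kappa y;\kappa^kt_k)$. Thus $f$ is invariant
under $(t_k,E)\mapsto(\kappa^kt_k,\kappa E)$, so
$\BB_0f+\sum_kkt_kf_k=0$. On $\LR$ this is the formula for $f_4$.
\end{proof}

\begin{proposition}\label{P2}
The function $f$ satisfies
\begin{equation}\label{KP}
 f_{222}-2f_{123}+f_{114}=2(f_{12}f_{111}-f_{11}f_{112}).
\end{equation}
\end{proposition}

\begin{proof}
Put $w_{ij}=\int_Eq_i\,(I+K)^{-1}p_j\,dx$. By (\ref{rules}) and
(\ref{flows}),
\begin{equation}\label{rec}
 f_k=\sum_{i+j=k-1}w_{ij},\qquad
 \pl_kw_{ij}=w_{i+k,j}-w_{i,j+k}-\sum_{r+s=k-1}w_{ir}w_{sj}.
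\end{equation}
Let $\vp=w_{00}=f_1$ and $\psi=w_{10}-w_{01}$. Then (\ref{rec}) gives
\begin{align*}
 \pl_1\vp&=\psi-\vp^2,&
 \pl_1\psi&=w_{20}-2w_{11}+w_{02}-\vp\psi,\\
 \pl_2\vp&=w_{20}-w_{02}-\vp f_2,&
 \pl_2\psi&=w_{30}-w_{21}-w_{12}+w_{03}-\psi f_2,
\end{align*}
as well as
\begin{align*}
 \pl_2(w_{10}+w_{01})&=w_{30}-w_{03}+w_{21}-w_{12}
     -w_{10}^2-w_{01}^2-2\vp w_{11},\\
 \pl_3\vp+\pl_1w_{11}&=w_{30}-w_{03}+w_{21}-w_{12}
     -2w_{10}w_{01}-\vp(w_{20}+w_{02}),\\[1ex]
 \pl_2(w_{20}+w_{02})&=w_{40}-w_{04}-w_{20}w_{10}-w_{02}w_{01}
     -\vp(w_{21}+w_{12}),\\
 \pl_4\vp&=w_{40}-w_{04}-w_{20}w_{01}-w_{02}w_{10}-\vp(w_{30}+w_{03}).
\end{align*}
Subtract within each of these two pairs:
\begin{align*}
 f_{22}-f_{13}-\pl_1w_{11}&=\vp(w_{20}-2w_{11}+w_{02})-\psi^2\\
   &=\vp\,\pl_1\psi-\psi\,\pl_1\vp,\\
 f_{23}-f_{14}-\pl_2w_{11}&=\vp(w_{30}-w_{21}-w_{12}+w_{03})
   -\psi(w_{20}-w_{02})\\
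   &=\vp\,\pl_2\psi-\psi\,\pl_2\vp .
\end{align*}
Taking $\pl_2$ of the first equation minus $\pl_1$ of the second removes
$w_{11}$ and leaves
\[
 f_{222}-2f_{123}+f_{114}=2(\pl_2\vp\,\pl_1\psi-\pl_1\vp\,\pl_2\psi).
\]
Here $\psi=f_{11}+\vp^2$, and the term $\vp^2$ contributes nothing to the
right-hand side. This is (\ref{KP}).
\end{proof}

\section{The PDE for the Pearcey distribution}

\noindent{\it Proof of Theorem \ref{T2}:\/}
On $f$ and its derivatives, $\pl_1$ acts as $\BB_{-1}$. Along $\LR$ we have
$\pl_2=-2\pl_t$. So Lemma \ref{L3} gives, on $\LR$,
\begin{gather*}
 f_{11}=Q'',\qquad f_{12}=-2\pl_tQ',\qquad f_{222}=-8\pl_t^3Q,\\
 f_{123}=-2Q''-2t\pl_tQ'',\qquad f_{114}=-(\BB_0+2+2t\pl_t)Q'' .
\end{gather*}
With these values (\ref{KP}) becomes
\[
 -8\pl_t^3Q-(\BB_0-2t\pl_t-2)Q''=4\{\pl_tQ',Q''\},
\]
which is (\ref{PDE2}).

Passing from $Q$ to $\tilde Q$ multiplies the coefficient $8$ by
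$2^{7/2-15/2}=2^{-4}$ and the coefficient $4$ by $2^{-5/2-7/2}=2^{-6}$. Hence
\[
 \tfrac12\pl_t^3\tilde Q+(\BB_0-2)\tilde Q''
 +\tfrac1{16}\{\pl_t\tilde Q',\tilde Q''\}=2t\,\pl_t\tilde Q'' .
\]
The Wronskian of the right-hand side with $\pl_t\tilde Q''$ vanishes, which
proves (\ref{PDE3}).\qed

\section{Appendix: the normalization in Theorem \ref{T2}}

This appendix is not used in the proofs above. It shows that, for $\lb=1$,
the unscaled function $Q$ does not satisfy (\ref{PDE3}). If it did,
comparison with (\ref{PDE2}) would give
\[
 \bigl\{\tfrac{15}2\pl_t^3Q+\tfrac{63}{16}\{\pl_tQ',Q''\},\ \pl_tQ''\bigr\}=0 .
\]
Take $E=[x,x+\eta]$, so that $\BB_{-1}=\pl_x$ and $Q=-\eta\sigma+O(\eta^2)$
with $\sigma=K_t(x,x)$. The coefficient of $\eta^2$ would force
$\{\sigma_{ttt},\sigma_{txx}\}_{\pl_x}=0$.

On the diagonal of (\ref{K}), $\pl_x$ multiplies the integrand by $v-u$, and
$\pl_t$ multiplies it by $(u^2-v^2)/2$. At $t=0$, the function $p$ is even,
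$q$ is odd, $p'''=xp$ and $q'''=-yq$. These facts give, at $t=0$,
\begin{align*}
 \sigma_{ttt}&=\tfrac18q'(0)\bigl(p(0)-\tfrac32p''(0)x^2\bigr)+O(x^4),\\
 \sigma_{txx}&=\tfrac12q'(0)\bigl(p''(0)+\tfrac52p(0)x^2\bigr)+O(x^4).
\end{align*}
Their Wronskian is
$-\frac1{16}q'(0)^2\bigl(5p(0)^2+3p''(0)^2\bigr)x+O(x^3)$. It is not zero,
since $p''(0)$ is real, $p(0)>0$ and
$q'(0)=\frac2\pi\int_0^\infty se^{-s^4/4}ds>0$.

\end{document}
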